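\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\Augment}{\textsc{Augment}}
\newcommand{\smparagraph}[1]{\par\addvspace{0.2cm}\noindent\textbf{#1}}
\newcounter{alg}
\newenvironment{algbox}[1]{\refstepcounter{alg}%
  \begin{tcolorbox}[colback=white,colframe=black,arc=0pt,boxrule=1pt]
  \textbf{Algorithm \thealg.} #1\par\smallskip\hrule\medskip}{\end{tcolorbox}}

\title{Fully Dynamic Matching:\\ A Short Proof of Beating 2-Approximation\\
in $\Delta^\epsilon$ Update Time}
\author{Claude}
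\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behnezhad, \L\k{a}cki, and Mirrokni [SODA 2020] proved that for every constant
$\epsilon>0$, a $2-\Omega_\epsilon(1)$ approximate maximum matching of a fully
dynamic general graph can be maintained with high probability in worst-case update
time $O(\Delta^\epsilon)+\operatorname{polylog} n$, where $\Delta$ is the maximum
degree. Their proof, and a later one by Behnezhad and Khanna [SODA 2022], are both
built on several other dynamic matching algorithms.

We give a short proof from first principles. The algorithm reruns one greedy
procedure in the background at $O(1/\epsilon)$ different frequencies. Its only data
structures are lists and balanced search trees, and its analysis needs one counting
argument and Markov's inequality. The bound on the update time holds in every
execution.
\end{abstract}

\section{Introduction}

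In a graph that undergoes edge insertions and deletions, a maximal matching, and
hence a 2-approximate maximum matching, can be maintained in polylogarithmic update
time \cite{BGS,BFH,BDHSS}. Onak and Rubinfeld \cite{OR} asked whether the factor can
be pushed below 2 at a similar cost. Bernstein and Stein \cite{BS} obtained a factor
close to $3/2$ in $O(m^{1/4})$ update time on graphs with $m$ edges. If only the
\emph{size} of the matching is wanted, a factor below 2 is possible in $O(n^\epsilon)$
time for bipartite graphs \cite{BHN}, and by later work in polylogarithmic time for all
graphs \cite{B23,BKSW}.

Behnezhad, \L\k{a}cki, and Mirrokni \cite{BLM} showed that an arbitrarily small
polynomial update time suffices for maintaining the matching itself. We give a new
proof of their theorem, with explicit constants.

\begin{tcolorbox}[colback=black!10,colframe=black!10,arc=0pt]
\begin{theorem}\label{thm:main}
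Let $\epsilon\in(0,1)$ be a constant. There is a randomized algorithm for fully dynamic
general graphs with $n$ vertices and maximum degree at most $\Delta$ that has worst-case
update time $O(\Delta^\epsilon+\log^6 n)$ and, against an oblivious adversary, maintains
with high probability a $\big(2-\frac12\cdot 33^{-\lceil 2/\epsilon\rceil}\big)$-approximate
maximum matching.
\end{theorem}
\end{tcolorbox}

We know of two earlier proofs. The original one \cite{BLM} uses the dynamic random
greedy matching algorithm of \cite{BDHSS}, the sparsification property of random
greedy, a lemma on greedy matching under vertex sampling that extends \cite{KMM}, the
bounded-degree algorithm of Gupta and Peng \cite{GP}, and the deamortization of
\cite{BFH}. The second, by Behnezhad and Khanna \cite{BK}, develops hierarchical
edge-degree constrained subgraphs. It also calls a dynamic maximal matching algorithm,
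a static near-maximum matching algorithm, and a separate algorithm for times at which
the matching is small. That approach gives far better ratios than ours at update times
such as $\Delta^{1/2}$ and $\Delta^{1/3}$.

The proof below uses none of these results, and no concentration inequality. The time
bound and the validity of the output hold for every outcome of the random bits; only the
size of the output is random. For update time $\widetilde O(\Delta^{1/k})$ we obtain a
$\frac12+\frac14\,33^{-k}$ fraction of the optimum. The corresponding advantage over
$\frac12$ is $2^{-13k}/1000$ in \cite{BLM} and $2^{-2^{O(k)}}$ in \cite{BK}.

\section{Our Techniques}\label{sec:overview}

A greedy algorithm takes an edge as soon as it can, so an adversary knows which edges
to delete. We make it wait. It collects $D$ edges that it could take into a
\emph{bucket}, takes one of them at random, and postpones the rest. This has two
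immediate effects. A fixed set of $f$ deletions hits only $O(f/D)$ of the edges taken, in
expectation. And if $O(s)$ edges are taken, then only $O(sD)$ are postponed, with certainty.

Suppose that the maximum matching has size about $s$, so that there are $O(s\Delta)$
edges. We run $k$ such rounds, each on the edges postponed by the one before, with bucket
sizes $D_i\approx\Delta^{1-i/k}$. The choices of round $i$ remain useful for about $sD_i$
updates, and its input has size $O(sD_{i-1})$. Rerunning it continually in the background
therefore costs about $D_{i-1}/D_i\approx\Delta^{1/k}$ per update. A round never changes
the output of another round, so the vertex updates that are the main difficulty in
\cite{BLM} do not arise.

To go below 2, each round first extends a matching and then collects \emph{wings}, which
are candidate end edges for augmenting paths of length three. A wing may be wasted because
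a later round matches its other endpoint. Still, if few augmentations are possible and the
matching is nearly half the optimum, we show that no round can contribute much more than
all later rounds together. With only $k$ rounds, this would force the whole matching to
be too small.

\smparagraph{Sources of the ideas.} Dividing a greedy matching into levels, and
augmenting each level while treating vertices of later levels as free, is the central
idea of \cite{BLM}. Bounded-degree sets of wings come from the streaming algorithms of
Konrad, Magniez, and Mathieu \cite{KMM}, and we follow Kale and Tirodkar \cite{KT} in
allowing two wings per matched vertex to deal with triangles. Rebuilding levels at
geometrically spaced frequencies, each from the edges left uncovered by the previous one,
is the scheme of \cite{BK}, and rebuilding in the background goes back at least to
\cite{GP}. A hierarchy of background rebuilds also appears in recent work on submodular
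matching \cite{HMMY}. The bucket rule is that of Kazemi, Zadimoghaddam, and Karbasi
\cite{KZK} for deletion-robust submodular maximization, and is close in spirit to the
random mates of \cite{BGS}. An advantage of $2^{-O(k)}$ for edges arriving in $k$ batches
was shown in an online model by Lee and Singla \cite{LS}. Our contribution is a way of
combining these ideas in which the matching and the wings are built by the same rule, and
none of the machinery around them is needed.

\section{Preliminaries}\label{sec:prelim}

We write $\mu(G)$ for the maximum matching size of $G$, and $V(M)$ for the set of vertices
covered by a matching $M$. The dynamic graph has a fixed set of $n$ vertices and starts
with no edges. As in \cite{BLM,BK}, the degree bound $\Delta\ge1$ is given to the
algorithm. The adversary is oblivious: the update sequence does not depend on the
algorithm's random bits. ``With high probability'' means with probability at least
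$1-n^{-c}$ after any given update, for a constant $c$ of our choice. A union bound then
covers all updates of any sequence of polynomial length.

After each update, the algorithm provides a pointer to a search tree that stores a matching
of the current graph. The pointer may move from one tree to another between updates, as it
does in the reduction of \cite{BFH} used by \cite{BLM}.

Fix an integer $k\ge1$, which $O(\cdot)$ treats as a constant. Let $K$ be the smallest
power of two that is at least $\max\{2,\Delta^{1/k}\}$, and put
\[
  \gamma=33^{-k},\qquad D_i=K^{k-i}\quad(0\le i\le k).
\]
Thus $K\le2\Delta^{1/k}$, $D_0\ge\Delta$, and $D_k=1$. We also fix an integer $s\ge1$,
which is a guess for the maximum matching size. At the very end we try all powers of two.

\section{A Static Algorithm}\label{sec:static}

The algorithm builds a \emph{sketch} $(M,W)$. Here $M$ is a matching with at most $s$
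edges, each labeled with a \emph{level} in $\{1,\dots,k\}$. Let $\ell(v)$ be the level of
the edge of $M$ at $v$, and let $\ell(v)=\infty$ if $v\notin V(M)$. The set $W$ consists of
directed edges called \emph{wings}. Each wing $u\to x$ satisfies $\ell(u)<\ell(x)$, and its
level is defined to be $\ell(u)$. Every vertex has at most 2 outgoing wings, and at most 8
incoming wings of each level.

An edge is open if there is room for it in the sketch. Precisely, an edge $ux$ with
$\ell(u)\le\ell(x)$ is
\begin{itemize}[itemsep=0pt]
\item \emph{$M$-open} if $|M|<s$ and $\ell(u)=\ell(x)=\infty$;
\item \emph{$W$-open} if $\ell(u)<\ell(x)$, it is not already a wing, $u$ has fewer than 2
outgoing wings, and $x$ has fewer than 8 incoming wings of level $\ell(u)$;
\item \emph{closed} if it is neither.
\end{itemize}
These notions depend only on the sketch, and apply to any pair of vertices.

\begin{algbox}{Building a sketch and extracting a matching.}\label{alg:static}
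$\Round_i(M,W,I)$, where $I$ is a set of edges and all levels in $M$ are less than $i$:
\begin{enumerate}[itemsep=0pt,topsep=3pt]
\item Let $R\gets\emptyset$.
\item Make two passes over $I$, the first with $X=M$ and the second with $X=W$. Start each
pass with an empty bucket $B$. For each $e\in I$ that is $X$-open when it is reached:
  \begin{enumerate}[itemsep=0pt,topsep=2pt]
  \item Add $e$ to $B$ and to $R$.
  \item If $|B|=D_i$, add a uniformly random edge of $B$ to $X$, and empty $B$.\\
  (An edge added to $M$ gets level $i$. An edge added to $W$ is directed away from its
  endpoint of lower level.)
  \end{enumerate}
\item Return $(M,W,R)$.
\end{enumerate}
\medskip
$\Augment(M,W)$:
\begin{enumerate}[itemsep=0pt,topsep=3pt]
\item Let $N\gets M$.
\item For each $uv\in M$ in turn: if there are wings $u\to x$ and $v\to y$ with $x\ne y$
and $x,y\notin V(N)$, replace $uv$ in $N$ by $ux$ and $vy$.
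\item Return $N$.
\end{enumerate}
\end{algbox}

On a static graph we would start with the empty sketch and $I=E(G)$, run rounds $1,\dots,k$,
giving each the set $R$ of the previous one as its input, and then call \Augment.

A round does return a sketch. The sketch is unchanged while a bucket fills, so the chosen
edge is still open when it is added. Moreover, levels change only from $\infty$ to $i$, and
only in the first pass, so the older wings $u\to x$, which have $\ell(u)<i$, keep the
property $\ell(u)<\ell(x)$.

\begin{lemma}\label{lem:round}
Every call $\Round_i(M,W,I)$ has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item An edge that is closed before the call is closed after it.
\item After the call, every edge of $I\setminus R$ is closed. If $i=k$, every edge of $I$ is
closed.
\item $|R|\le7sD_i$.
\item For any fixed set $F$ of edges, the expected number of edges of $F$ that the call adds
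to the sketch is at most $2|F|/D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $M$ only grows, an edge that is not $M$-open never becomes $M$-open. Since $W$ only
grows, an edge that is not $W$-open cannot become $W$-open while the levels stay the same.

(a) Let $ux$ be closed, with $\ell(u)\le\ell(x)$. If $|M|=s$, no level changes. Otherwise
$\ell(u)<i$, because $ux$ is not $M$-open. Levels change only from $\infty$ to $i$, so neither
$\ell(u)$ nor the truth of $\ell(u)<\ell(x)$ changes. In both cases $ux$ stays closed.

(b) An edge of $I\setminus R$ was not $M$-open at some point of the first pass. It was also
not $W$-open at some point of the second pass, during which levels are fixed. So it ends up
closed. If $i=k$, then buckets have size 1, so every edge of $R$ is added to the sketch, and
edges of the sketch are closed.

(c) A sketch has $|M|\le s$ and $|W|\le2|V(M)|\le4s$. Hence $R$ is the union of at most $5s$
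full buckets and two unfinished ones.

(d) Conditioned on all earlier choices, a full bucket $B$ yields an edge of $F$ with
probability $|B\cap F|/D_i$. Each edge enters at most one bucket per pass, so
$\sum_B|B\cap F|\le2|F|$ in every execution. Taking expectations gives the bound.
\end{proof}

\section{Approximation Factor of Algorithm~\ref{alg:static}}\label{sec:approx}

The next lemma is deterministic, and does not depend on how the sketch was built.

\begin{lemma}\label{lem:approx}
Let $(M,W)$ be a sketch and let $N=\Augment(M,W)$. If $P$ is a matching of at most $s$ edges,
all of them closed, then $|N|\ge\frac{1+\gamma}{2}|P|$.
\end{lemma}

\begin{proof}
If $|M|=s$ then $|N|\ge s\ge|P|$. So assume $|M|<s$. Then every edge of $P$ has an endpoint in
$V(M)$, as it is not $M$-open. Call $u\in V(M)$ \emph{good} if $P$ matches it to a vertex
$u^*\notin V(M)$, and \emph{bad} otherwise. Let $b$ be the number of bad vertices. Each edge
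of $P$ has one good endpoint or two bad ones, so $|P|\le(2|M|-b)+b/2$. That is,
\begin{equation}\label{eq:bad}
  |M|\ge|P|/2+b/4 .
\end{equation}
Let $g=|N|-|M|$ be the number of augmentations. Let $m_i$ be the number of edges of $M$ of
level $i$, and let $m_{>i}=\sum_{j>i}m_j$.

Fix a level $i$. We claim that every edge $uv\in M$ of level $i$ has an endpoint $w$ of one of
the following types:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $w$ is bad;
\item $w$ is good and $w^*$ has 8 incoming wings of level $i$;
\item $w$ has a wing $w\to x$ with $x\in V(N)$.
\end{enumerate}
Suppose not. Then $u$ is good and is not of type (ii). As $uu^*$ is not $W$-open, either
$u\to u^*$ is a wing or $u$ has two outgoing wings. The same holds for $v$. Since
$u^*\ne v^*$, we can in every case choose wings $u\to x$ and $v\to y$ with $x\ne y$. Neither
$u$ nor $v$ is of type (iii), so $x,y\notin V(N)$. The set $V(N)$ only grows during \Augment,
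so $uv$ was replaced when its turn came. But then $N$ matches $u$ along one of its outgoing
wings, and $u$ is of type (iii). This contradiction proves the claim.

Now count the vertices of level $i$ of each type. At most $b$ are of type (i). There are at
most $4m_i$ wings of level $i$, so at most $m_i/2$ vertices receive 8 of them. As
$w\mapsto w^*$ is injective, at most $m_i/2$ vertices are of type (ii). In type (iii) we have
$\ell(x)>i$, so $x$ is one of the $2m_{>i}$ vertices of $V(M)$ of higher level or one of the
$2g$ vertices of $V(N)\setminus V(M)$. Each of these receives at most 8 wings of level $i$.
Altogether,
\[
  m_i\le b+m_i/2+16(m_{>i}+g).
\]
With $a_i=m_{>i}+g+b/16$, this says that $m_i\le32a_i$. Hence $a_{i-1}=a_i+m_i\le33a_i$ for
$i=1,\dots,k$, and so
\[
  |M|\le a_0\le33^ka_k=(g+b/16)/\gamma .
\]
Using (\ref{eq:bad}) twice, we conclude that
\[
  |N|=|M|+g\ \ge\ |P|/2+b/4+g\ \ge\ |P|/2+\gamma|M|\ \ge\ \tfrac{1+\gamma}{2}|P|. \qedhere
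\]
\end{proof}

\section{Dynamic Implementation of Algorithm~\ref{alg:static}}\label{sec:dynamic}

We describe one \emph{instance} of the dynamic algorithm, with a fixed guess $s$. The
instances are combined in the proof of Theorem~\ref{thm:main} at the end of the section.

\subsection{Data Structures \& Setup}

Let $C=200k\cdot33^k$. We follow every real update by $C-1$ empty ones, and call the elements
of the padded sequence \emph{steps}. Thus a real update is handled by executing $C$ steps, and
the output matters only after steps whose number is a multiple of $C$. Let $E_t$ be the edge
set after step $t$, with $E_t=\emptyset$ for $t\le0$. Let $U(\tau,t)$ be the set of edges
inserted or deleted in steps $\tau+1,\dots,t$. Always $|U(\tau,t)|\le t-\tau$, and because of
the padding,
\begin{equation}\label{eq:pad}
  |U(\tau,t)|\le(t-\tau)/C\qquad\text{if $t$ is a multiple of $C$.}
\end{equation}

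We keep a log of the steps, the current edge set, and a private, delayed copy of the edge set
for each level $i\in\{1,\dots,k\}$. All sets are stored in balanced search trees. A sketch is
stored in search trees indexed by the vertices that it touches. It therefore has $O(s)$
entries, and testing whether an edge is open, or adding it, takes $O(\log n)$ time.

\subsection{The Update Algorithm}

Let $L_i=sD_i$ for $0\le i\le k$. Each level $i\ge1$ runs an endless sequence of \emph{jobs},
each lasting exactly $L_i$ steps. For every multiple $\tau$ of $L_i$, the work of job
$(i,\tau)$ is spread over steps $\tau+1,\dots,\tau+L_i$, and the job counts as finished at the
end of the last of these. Jobs with $\tau<0$ concern the empty graph. They are not executed,
and we regard them as finished with empty output.

\begin{algbox}{Job $(i,\tau)$.}\label{alg:job}
\begin{enumerate}[itemsep=2pt,topsep=0pt]
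\item Use the log to advance the private edge set of level $i$ from $E_{\tau-L_i}$ to $E_\tau$.
\item If $i=1$, start from the empty sketch. Let $I=E_\tau$ if $|E_\tau|\le4L_0$, and let
$I=\emptyset$ otherwise.
\item If $i>1$, let $(i-1,\tau')$ be the last job of level $i-1$ finished by the end of step
$\tau$. We call it the \emph{parent}. Copy its output $(M,W,R)$, and let
\[ I=\big(R\cup U(\tau',\tau)\big)\cap E_\tau . \]
\item Run $\Round_i(M,W,I)$ with fresh random bits, and store the result as the output.
\item If $i=k$, compute $N=\Augment(M,W)$ for the resulting sketch. Write the edges of $N$ one
by one into a new \emph{answer tree}, skipping any edge that is absent from the graph at that
moment.
\end{enumerate}
\end{algbox}

The \emph{answer} of the instance is the answer tree of the last finished job of level $k$.
When an edge is deleted from the graph, we immediately delete it from this tree and from the
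answer tree under construction. Hence the answer is always a matching of the current graph.

At any step $t$, the last finished job $(i,\tau)$ of level $i$ satisfies
\begin{equation}\label{eq:age}
  t-\tau<2L_i ,
\end{equation}
since otherwise job $(i,\tau+L_i)$ would also have finished.

\subsection{Correctness \& Running Time of the Update Algorithm}

\begin{lemma}\label{lem:time}
An instance can be run in $O(K\log n)$ time per step, in every execution.
\end{lemma}

\begin{proof}
Consider a job of level $i$. If $i=1$, then $|I|\le4L_0$. If $i>1$, the parent's set $R$ has at
most $7L_{i-1}$ edges by Lemma~\ref{lem:round}(c), and $U(\tau',\tau)$ is read from fewer than
$2L_{i-1}$ log entries by (\ref{eq:age}). So building $I$ and making two passes over it takes
$O(L_{i-1}\log n)$ time. Advancing the private edge set takes $O(L_i\log n)$ time. Copying the
sketch, running \Augment, and writing the answer tree take $O(s\log n)$ time. The total is
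$O(L_{i-1}\log n)=O(L_i\cdot K\log n)$, so a fixed budget of $O(K\log n)$ per step completes the
job on schedule. There are $k$ jobs running at any time, and recording an update takes
$O(\log n)$ further time.
\end{proof}

Now fix a step $t$ that is a multiple of $C$. Let $\mu$ be the maximum matching size of $E_t$,
and suppose that the guess is right, meaning that $\mu\le s<2\mu$. Let $(k,\tau_k)$ be the last
finished job of level $k$, and for $i=k-1,\dots,1$ let $(i,\tau_i)$ be the parent of
$(i+1,\tau_{i+1})$. These $k$ jobs perform rounds $1,\dots,k$ on a single growing sketch. The
numbers $\tau_i$ are determined by the schedule and are not random. By (\ref{eq:age}) and
$K\ge2$,
\begin{equation}\label{eq:window}
  t-\tau_i<2(L_i+L_{i+1}+\dots+L_k)\le4L_i .
\end{equation}

\begin{claim}\label{cl:closed}
Every edge of $E_{\tau_k}$ is closed in the sketch output by job $(k,\tau_k)$.
\end{claim}

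\begin{proof}
We show by induction on $i$ that at the start of round $i$, every edge of $E_{\tau_i}$ is closed
or belongs to the input $I$ of that round. Lemma~\ref{lem:round}(a,b) for $i=k$ then gives the
claim.

The endpoints of a maximum matching cover all edges, so $|E_t|\le2\mu\Delta\le2L_0$. By
(\ref{eq:window}), $|E_{\tau_1}|\le2L_0+4L_1\le4L_0$. Thus the input of round 1 is all of
$E_{\tau_1}$.

For the inductive step, let $e\in E_{\tau_{i+1}}$. If $e\notin E_{\tau_i}$, then
$e\in U(\tau_i,\tau_{i+1})$. If $e\in E_{\tau_i}$, then by the induction hypothesis and
Lemma~\ref{lem:round}(a,b), after round $i$ it is closed or lies in $R$. In each case $e$ is
closed or belongs to the input of round $i+1$.
\end{proof}

\begin{lemma}\label{lem:size}
With probability at least $1/2$, the answer after step $t$ has at least
$(\frac12+\frac\gamma4)\mu$ edges.
\end{lemma}

\begin{proof}
Let $F_i=U(\tau_i,t)$. These sets are fixed, because the adversary is oblivious. By
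(\ref{eq:pad}) and (\ref{eq:window}), $|F_i|\le4sD_i/C$.

Let $P$ be a maximum matching of $E_t$ with the edges of $F_k$ removed. Then
$P\subseteq E_{\tau_k}$ and $\mu-|F_k|\le|P|\le s$. By Claim~\ref{cl:closed} and
Lemma~\ref{lem:approx}, the matching $N$ computed by job $(k,\tau_k)$ satisfies
\[
  |N|\ge\tfrac{1+\gamma}{2}\,\mu-|F_k| .
\]
Each edge of $N$ was added to the sketch in some round $i$, and so belongs to $E_{\tau_i}$.
Unless it lies in $F_i$, it stays in the graph from step $\tau_i$ through step $t$, and is
therefore part of the answer. Let $Z_i$ be the number of edges of $F_i$ added in round $i$, and
let $Z=|F_k|+\sum_iZ_i$. We have shown that the answer has at least $\frac{1+\gamma}{2}\mu-Z$
edges.

Applying Lemma~\ref{lem:round}(d), conditioned on the earlier rounds, gives
$\E[Z_i]\le2|F_i|/D_i\le8s/C$. Since $D_k=1$ and $s<2\mu$,
\[
  \E[Z]\le\frac{4s+8ks}{C}\le\frac{24k\mu}{C}\le\frac{\gamma\mu}{8}.
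\]
By Markov's inequality, $Z\le\gamma\mu/4$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\lceil2/\epsilon\rceil$. For each power of two $s\le n$, run $\lceil c\log_2n\rceil$
independent instances. After each real update, point to the largest of their answers. This is
always a matching of the current graph.

If the graph has an edge, then $1\le\mu\le n/2$, so one of the guesses satisfies
$\mu\le s<2\mu$. By Lemma~\ref{lem:size}, with probability at least $1-n^{-c}$ some instance with
this guess has an answer of size at least $(\frac12+\frac\gamma4)\mu$. The approximation factor is
then at most $4/(2+\gamma)\le2-\gamma/2$.

A real update consists of $C=O(1)$ steps in each of $O(\log^2n)$ instances. By
Lemma~\ref{lem:time}, it takes $O(K\log^3n)=O(\Delta^{\epsilon/2}\log^3n)$ time. Finally,
$\Delta^{\epsilon/2}\log^3n\le\Delta^\epsilon+\log^6n$.
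\end{proof}

\end{document}
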